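\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\Nf}{N_{\mathrm f}}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\re}{Re}

\title{Hilbert Series at Large Mass Dimension:\\ counting operators to all orders and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note determines how the number of operators in a four-dimensional effective field theory grows with the mass dimension $\Delta$, with derivatives, equations of motion and integration by parts included. For any set of scalars, fermions and field strengths, and any compact connected symmetry group, we prove an asymptotic expansion to all orders in $\Delta^{-1/4}$ and give the first correction in closed form. The leading term was known from a saddle point calculation without error control. For the Standard Model effective field theory we also find the term, invisible at every order of this expansion, that produces the excess of operators at even dimension. It is suppressed by $\exp(-\lambda\Delta^{3/4})$, where $\lambda/\pi$ is an explicit algebraic number and $\lambda\approx0.215$ for three generations. Several examples are worked out.
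\end{abstract}

\section{Introduction}

Searches for physics beyond the Standard Model (BSM) are increasingly phrased in terms of higher-dimensional operators. The price of this generality is a large number of parameters. With three generations, the Standard Model effective field theory (SMEFT) has
\begin{equation}
12,\quad 3045,\quad 1542,\quad 44807,\quad 90456,\quad 2092441,\quad 3472266,\quad\dots
\end{equation}
independent operators at dimensions $5,6,7,\dots$ \cite{HLMM1}. Two features of this sequence stand out. It grows quickly, and it zigzags: the even dimensions lie well above a curve drawn through the odd ones.

Such numbers are the coefficients of a Hilbert series. This tool was developed for supersymmetric gauge theories \cite{BFHH} and applied to flavor invariants \cite{JM} before Lehman and Martin used it to count the terms of a Lagrangian \cite{LM}. Their treatment covered operators without derivatives. They proposed the complete SMEFT series as a goal, and noted that all-order or asymptotic information requires doing the group integrals before expanding. Derivatives were incorporated in \cite{LM2,HLMM1,HLMM2}, which led to an exact integral for the complete series. That integral has been expanded through dimension 20 \cite{MRW}.

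On the more formal side, large coefficients of partition functions are studied with the methods of Hardy and Ramanujan \cite{HR}, Meinardus \cite{Mein} and Cardy \cite{Cardy}. The work closest to ours is that of Melia and Pal \cite{MP}. They found the leading growth of the number of operators, including its constant prefactor, for general field content and for the SMEFT. Their group projections were done by a saddle point approximation, and they left rigorous errors as an open problem. The leading dependence on global charges was studied in \cite{CMP,HO,KLO}. For conformal field theories, physics derivations of subleading terms appear in \cite{BLOS,Buric}, and of terms twisted by rational rotations in \cite{Fractal}.

The SMEFT formula of \cite{MP} is a smooth function of the dimension, so it does not describe the zigzag, and its accuracy is not known. In this paper we address both points. Theorem~\ref{thm:main} gives the number of operators to all orders in $\Delta^{-1/4}$, with a proved remainder. Theorem~\ref{thm:odd} gives the sign, exponent and prefactor of the zigzag for every number of generations. Section~\ref{sec:basics} introduces the ingredients through a simple example and states the general result, and Section~\ref{sec:toy} applies it to a toy model. Sections~\ref{sec:smeft} and \ref{sec:bsm} treat the SMEFT and some extensions. Section~\ref{sec:low} discusses low dimensions, and Section~\ref{sec:concl} concludes. The analytic estimates are proved in Appendix~\ref{app}.

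\section{Asymptotics basics: $U(1)$ symmetry}
\label{sec:basics}

We start from the first example of \cite{LM}, a complex scalar with a $U(1)$ symmetry and no derivatives. Weighting each field by $q$,
\begin{equation}
\h(q)=\oint\frac{\dd z}{2\pi i z}\,\frac1{(1-qz)(1-q/z)}=\frac1{1-q^2}.
\end{equation}
The coefficient of $q^\Delta$ is $\frac12+\frac12(-1)^\Delta$. The smooth part comes from the singularity at $q=1$ and the alternating part from the one at $q=-1$. The two are equally strong because $q\to-q$ can be undone by the group element $z=-1$. In the SMEFT the sign can only be partly undone, and the size of the zigzag is set by the group element that does best.

To make this precise, let $G$ be a compact connected Lie group with maximal torus $T$. Take $n_0$ real scalars, $n_{1/2}$ left-handed Weyl fermions and $n_1$ real field strengths, in representations $R_0$, $R_{1/2}$ and $R_1$ with characters $\chi_0$, $\chi_{1/2}$ and $\chi_1$. The $n$'s count components, and $R_0$ and $R_1$ are real. We assume that there is at least one field, and that only finitely many elements of $G$ act trivially on all fields. Both gauge and global symmetries may be included in $G$.

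Write $q=e^{-s}$, and let $e^{i\omega_1},e^{i\omega_2}$ be the variables of the Euclidean Lorentz group $SU(2)\times SU(2)$. After the equations of motion are used, a field of spin $(j,0)$ with $n$ derivatives has dimension $E=n+1+j$ and spin $(j+\frac n2,\frac n2)$. We call the components of these objects, and of their conjugates, spurions. Their generating functions are \cite{HLMM1}
\begin{equation}
\begin{gathered}
z_0=\frac{2\sinh s}{\D},\qquad
z_L=\frac{2e^{s/2}\cos\omega_1-2e^{-s/2}\cos\omega_2}{\D},\qquad z_R=z_L\big|_{\omega_1\leftrightarrow\omega_2},\\
z_1=1+\frac{4\sinh s\,(2\cos\omega_1\cos\omega_2-\cosh s)}{\D},\qquad
\D=4\prod_\pm\big(\cosh s-\cos(\omega_1\pm\omega_2)\big),
\end{gathered}
\label{chars}
\end{equation}
where $z_1$ includes both chiralities of the field strength. The plethystic exponential is given by
\begin{equation}
\log Z(s,\omega,g)=\sum_{r\ge1}\frac1r\Big[z_0\chi_0+z_1\chi_1+(-1)^{r+1}\big(z_L\chi_{1/2}+z_R\overline{\chi}_{1/2}\big)\Big](rs,r\omega,g^r).
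\label{PE}
\end{equation}
Let $N_\Delta(R)$ count the multiplets of Lorentz scalar operators of dimension $\Delta$ in an irreducible representation $R$ of $G$, modulo equations of motion and total derivatives. We use the following result of \cite{HLMM1,HLMM2}: for $\Delta\ge5$, $N_\Delta(R)$ is the coefficient of $q^\Delta$ in
\begin{equation}
\h_R(q)=\int\dd\mu_{\rm Lor}\int\dd\mu_G\;\overline{\chi_R(g)}\;q^2\D\;Z(s,\omega,g).
\label{HS}
\end{equation}
Here $\dd\mu_{\rm Lor}=\pi^{-2}\sin^2\omega_1\sin^2\omega_2\,\dd^2\omega$ on $[-\pi,\pi]^2$. The derivation is a decomposition into conformal multiplets, which commutes with $G$ and so applies to each $R$. Only integer $\Delta$ occur. We drop the label $R$ for singlets.

Now consider the sign of $q$. The shift $s\to s+i\pi$, $\omega_2\to\omega_2+\pi$ leaves derivatives and field strengths unchanged. It multiplies scalars by $-1$ and left-handed fermions by $i$. This transformation generates a $\Z_4$ that acts on a Lorentz scalar operator as $(-1)^\Delta$; it is the symmetry discussed in \cite{Murphy}. We therefore let $(g,\epsilon)\in G\times\Z_4$ act on $R_0$, $R_{1/2}$, $R_1$ as $(-1)^\epsilon g$, $i^\epsilon g$, $g$, and extend $Z$ accordingly. Let $\Gamma$ be the finite subgroup of $G\times\Z_4$ that acts trivially on all fields. Its elements are central, because their commutators with the connected group $G$ lie in a finite set.

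At $\omega=0$ and small $s$ one has $\log Z\approx W/s^3$, where $W$ is, up to sign and normalization, the holonomy potential of thermal gauge theory \cite{GPY}. If $(g,\epsilon)$ has eigenvalues $e^{i\pi\theta}$, the Fourier series of $\sum_r(\pm1)^r\cos(\pi r\theta)/r^4$ give
\begin{equation}
W=a-\frac{\pi^4}{24}\Big[\sum_{R_0}f_B(\theta)+2\sum_{R_1}f_B(\theta)+2\sum_{R_{1/2}}f_F(\theta)\Big],\qquad
a=\frac{\pi^4}{45}\Big(n_0+2n_1+\frac74n_{1/2}\Big).
\label{W}
\end{equation}
The functions $f_B$ and $f_F$ have period 2, and for $|\theta|\le1$
\begin{equation}
f_B(\theta)=\theta^2(2-|\theta|)^2,\qquad f_F(\theta)=2\theta^2-\theta^4 .
\end{equation}
Thus $W\le a$, with equality exactly on $\Gamma$.

The remaining ingredients are two quadratic forms on the Lie algebra. With $g=e^{iX}$ and $\tr_j$ the trace in $R_j$,
\begin{equation}
K(X)=\frac{\pi^2}6\big(\tr_0X^2+\tr_{1/2}X^2+2\tr_1X^2\big),\qquad
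K_1(X)=\frac14\tr_0X^2+\frac{3+\pi^2}6\tr_1X^2 .
\end{equation}
Near $\Gamma$ we have $W\approx a-K(X)$, and $K$ is positive definite. Define
\begin{equation}
b=-\frac{\pi^2}{24}(8n_1+n_{1/2}),\qquad \nu=19+\frac32\dim G-n_1,\qquad
C=\frac{(2\pi)^{n_1}e^{(n_0+2n_1)\zeta'(-2)}}{32\pi a^3}\,I(K).
\label{consts}
\end{equation}
The factor $I(K)$ is the Gaussian limit of the Haar integral. In terms of the Weyl group $\mathcal W$ and the positive roots $\alpha$, it is an integral over the Cartan subalgebra:
\begin{equation}
I(K)=\frac1{|\mathcal W|\operatorname{vol}T}\int\dd X\prod_{\alpha>0}\alpha(X)^2\,e^{-K(X)} .
\end{equation}
For $K=k\tr X^2$ in the defining representation it equals
\begin{equation}
U(1):\ \frac1{2\sqrt{\pi k}},\qquad SU(2):\ \frac1{2\sqrt\pi\,(2k)^{3/2}},\qquad SU(3):\ \frac1{16\sqrt3\,\pi k^4}.
\label{gauss}
\end{equation}

\begin{theorem}
\label{thm:main}
Fix the fields and $R$, and set
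\begin{equation}
\beta=\Big(\frac{3a}{\Delta}\Big)^{1/4},\qquad \kappa_\Delta=\sum_{(g,\epsilon)\in\Gamma}(-1)^{\epsilon\Delta}\,\overline{\chi_R(g)} .
\end{equation}
Either $\kappa_\Delta=0$ and $N_\Delta(R)=0$, or $\kappa_\Delta=|\Gamma|\dim R$. There are constants $c_j\in\mathbb Q[\pi^2,\pi^{-2}]$ such that, for every $J\ge1$, as $\Delta\to\infty$,
\begin{equation}
N_\Delta(R)=\kappa_\Delta\,\frac{C\,\beta^{\nu+5/2}}{\sqrt{24\pi a}}\exp\Big(\frac{4a}{\beta^3}+\frac b\beta\Big)\Big(1+\sum_{j=1}^{J-1}c_j\beta^j+O(\beta^J)\Big).
\label{main}
\end{equation}
The first of them is
\begin{equation}
c_1=\frac{n_0}{240}+\frac{17n_{1/2}}{960}+\frac{11n_1}{120}-2+\frac12\tr\big(K^{-1}K_1\big)-\frac{b^2}{24a},
\label{c1}
\end{equation}
where the trace is over the Lie algebra of $G$.
\end{theorem}

The proof is in Appendix~\ref{app}. For the complex scalar, now with derivatives, $\Gamma$ has four elements and $\kappa_\Delta=2+2(-1)^\Delta$. The other data are $a=2\pi^4/45$, $b=0$, $\nu=41/2$ and $c_1=3/(4\pi^2)-239/120$. Three remarks will be useful later.
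\begin{itemize}
\item For singlets, the leading term of Eq.~(\ref{main}) is due to \cite{MP}. The proof with a remainder and the corrections are new. The proof also computes any $c_j$ as a finite sum of Gaussian moments.
\item The vanishing of $\kappa_\Delta$ is the only selection rule that survives at large $\Delta$. Whenever $\kappa_\Delta\ne0$ and $\Delta$ is large enough, operators exist.
\item There are just two possibilities for singlets. If $\Gamma$ has an element with odd $\epsilon$, there are no operators of odd dimension. Otherwise even and odd dimensions have the same expansion, so any zigzag is smaller than every power of $1/\Delta$.
\end{itemize}

\section{Using the expansion: a toy example}
\label{sec:toy}

As a first application take $\Nf$ lepton doublets $L$, with $G=SU(2)_W$ and hypercharge ignored. Without derivatives or conjugate fields this is the toy model of \cite{LM}, whose Hilbert series is a polynomial. We include both.

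An element of $\Gamma$ must satisfy $i^\epsilon g=1$ on a doublet. The solutions are $(1,0)$ and $(-1,2)$, so $\kappa_\Delta=2$ for all $\Delta$. With $n_{1/2}=2\Nf$ and $K=\frac{\pi^2}6\Nf\tr X^2$ we find
\begin{equation}
a=\frac{7\pi^4}{90}\Nf,\qquad b=-\frac{\pi^2}{12}\Nf,\qquad \nu=\frac{47}2,\qquad C=\frac{3^{3/2}}{64\,\pi^{9/2}\Nf^{3/2}a^3}.
\end{equation}
There are no bosons, so $K_1=0$, and Theorem~\ref{thm:main} gives
\begin{equation}
N_\Delta=\frac{2C\beta^{26}}{\sqrt{24\pi a}}\;e^{4a/\beta^3+b/\beta}\Big[1+\Big(\frac{71\Nf}{2240}-2\Big)\beta+O(\beta^2)\Big].
\end{equation}
If hypercharge is restored, a $U(1)$ rotation can cancel the factor $i$. Then $\Gamma$ has elements with odd $\epsilon$, and the odd dimensions disappear.

\section{Using the expansion for Standard Model effective field theory}
\label{sec:smeft}

We now take $G=SU(3)\times SU(2)\times U(1)$ with integer charges $6Y$, so that $n_0=4$, $n_1=12$ and $n_{1/2}=15\Nf$ with $\Nf\ge1$. It is convenient to use the standard map to $S(U(3)\times U(2))\subset SU(5)$, whose kernel is $\Z_6$. A generation forms a $\overline{\bf5}+{\bf10}$, and the Higgs doublet is the last two components of a ${\bf5}$.

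\subsection{The total number of operators}

For $(g,\epsilon)$ to fix the $\overline{\bf5}$, the image of $g$ must be the scalar $i^\epsilon$. The ${\bf10}$ then requires $i^{3\epsilon}=1$, so $\epsilon=0$ and $\Gamma=\Z_6$. Writing $X_3,X_2,\varphi$ for the three parts of $X$,
\begin{equation}
\begin{gathered}
a=\frac{7\pi^4}{180}(16+15\Nf),\qquad b=-\frac{\pi^2}8(32+5\Nf),\qquad \nu=25,\\
K=\frac{\pi^2}6\big(k_3\tr X_3^2+k_2\tr X_2^2+k_1\varphi^2\big),\\
k_3=12+4\Nf,\qquad k_2=10+4\Nf,\qquad k_1=36+120\Nf .
\end{gathered}
\end{equation}
Theorem~\ref{thm:main} becomes
\begin{equation}
N_\Delta=\frac{6C\beta^{55/2}}{\sqrt{24\pi a}}\,e^{4a/\beta^3+b/\beta}\big(1+c_1\beta+c_2\beta^2+\cdots\big),\qquad
C=\frac{6^{11/2}\,e^{28\zeta'(-2)}}{\pi^3a^3k_3^4k_2^{3/2}k_1^{1/2}} .
\label{smeft}
\end{equation}
Since $K_1=(3+\pi^2)\tr X_3^2+\frac16(15+4\pi^2)\tr X_2^2+9\varphi^2$, the first correction is
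\begin{equation}
\begin{aligned}
c_1={}&\frac{17\Nf}{64}-\frac{53}{60}-\frac{15(32+5\Nf)^2}{896(16+15\Nf)}\\
&+\frac{6(3+\pi^2)}{\pi^2(3+\Nf)}+\frac{3(15+4\pi^2)}{4\pi^2(5+2\Nf)}+\frac9{4\pi^2(3+10\Nf)} .
\end{aligned}
\end{equation}
For three generations, $c_1\beta\approx5.10\,\Delta^{-1/4}$.

Two consequences follow. First, the zigzag eventually ends. Taking $J=6$ writes $\log N_\Delta$ as a finite sum of powers of $\Delta$, a logarithm, and an error $O(\Delta^{-3/2})$. Hence
\begin{equation}
\log\frac{N_{\Delta+1}N_{\Delta-1}}{N_\Delta^2}=-\frac{(3a)^{1/4}}4\,\Delta^{-5/4}+O(\Delta^{-3/2}),
\end{equation}
and $N_\Delta$ is strictly log-concave for all large $\Delta$. This cannot be deduced from the leading term alone.

Second, the complete series sought in \cite{LM} cannot be a rational function, as derivative-free series are. A power series with integer coefficients and radius of convergence 1 is either rational or has the unit circle as a natural boundary \cite{Carlson}. In the rational case the coefficients grow at most polynomially, which Eq.~(\ref{smeft}) excludes. So the unit circle is a natural boundary, and $\h$ satisfies no algebraic equation and no linear differential equation with polynomial coefficients.

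\subsection{Even and odd dimensions}
\label{sec:odd}

To isolate the zigzag, split the Cauchy integral for $N_\Delta$ into the right and left halves of the circle $|q|=e^{-\beta}$, with $\beta$ as above. For $\Delta\ge5$ this gives the exact decomposition
\begin{equation}
N_\Delta=S_+(\Delta)+(-1)^\Delta S_-(\Delta),\qquad
S_\pm(\Delta)=\int_{-\pi/2}^{\pi/2}\frac{\dd\tau}{2\pi}\,\h(\pm e^{-s})\,e^{\Delta s},\quad s=\beta+i\tau .
\label{split}
\end{equation}
The term $S_+$ contains the low frequencies and has the expansion (\ref{smeft}). The term $S_-$ is governed by the largest value of $W$ at odd $\epsilon$, which we now find.

Set $\epsilon=1$ and write the eigenvalues of $g$ in the ${\bf5}$ as $-e^{-i\pi t_j}$. The $t_j$ are defined modulo 2, and $\sum_jt_j\equiv1\pmod2$. The phases $\theta$ are $t_j-\frac12$ on the $\overline{\bf5}$, $\frac12-t_i-t_j$ on the ${\bf10}$, and $-t_4,-t_5$ on the Higgs. Therefore $W=a-\frac{\pi^4}{12}V$, where
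\begin{equation}
\begin{aligned}
V&=\Nf V_F+f_B(t_4)+f_B(t_5)+2f_B(t_4-t_5)+2\sum_{i<j\le3}f_B(t_i-t_j),\\
V_F&=\sum_jf_F\big(t_j-\tfrac12\big)+\sum_{i<j}f_F\big(\tfrac12-t_i-t_j\big).
\end{aligned}
\label{V}
\end{equation}
This function is not convex on the whole torus. We first confine its global minima to a small ball, and then show that it is convex there.

At $t^0=(\frac15,\dots,\frac15)$ we have $V_F=10f_F(0.1)+5f_F(0.3)=1.0585$, and the bosonic terms sum to $0.2592$. The bosonic terms are never negative, so every global minimum satisfies
\begin{equation}
V_F\le1.0585+0.2592/\Nf\le1.3177 .
\label{trial}
\end{equation}
Next, $f_F(\theta)\ge\frac8{\pi^2}\sin^2\frac{\pi\theta}2$. Indeed, for $|\theta|\le1$ the right side is at most $2\theta^2-\frac{\pi^2}6\theta^4+\frac{\pi^4}{180}\theta^6$, and $\frac{\pi^2}6-\frac{\pi^4}{180}>1$.

Choose representatives with $\sum_jt_j\equiv1\pmod4$. The fifteen fermion phases, together with the extra phase $\frac12$, then agree modulo 2 with the sixteen numbers $\frac12\sum_j\pm t_j$ that have an even number of minus signs. These are the weights of the $SO(10)$ spinor. The sum of $\cos\pi\theta$ over them is $16\prod_j\cos\frac{\pi t_j}2$, so
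\begin{equation}
V_F\ge\frac8{\pi^2}\Big(\frac{15}2-8\prod_j\cos\frac{\pi t_j}2\Big).
\end{equation}
By Eq.~(\ref{trial}), the product exceeds $0.734$ at a global minimum. In particular, an even number of its factors are negative. Shifting the corresponding $t_j$ by 2 and reducing modulo 4, we can take all $|t_j|<1$ while keeping $\sum_jt_j\equiv1\pmod4$. The inequality $\cos x\le e^{-x^2/2}$ for $|x|<\pi/2$ now gives $\sum_jt_j^2<0.251$. Hence $|\sum_jt_j|<1.2$, and
\begin{equation}
\sum_jt_j=1,\qquad |t-t^0|^2<0.051 .
\label{ball}
\end{equation}

In this ball the deviations $\delta=t-t^0$ sum to zero, so the Cauchy--Schwarz inequality gives
\begin{equation}
|\delta_j|<0.203,\qquad|\delta_i+\delta_j|<0.248,\qquad|\delta_i-\delta_j|<0.32 .
\end{equation}
Every argument of $f_F$ in Eq.~(\ref{V}) is then below $0.51$ in absolute value, and every argument of $f_B$ is below $0.41$. But $f_F''=4-12\theta^2$ is positive for $|\theta|<0.57$, and $f_B''=8-24|\theta|+12\theta^2$ is positive for $|\theta|<0.42$. So $V$ has a positive definite Hessian throughout the ball, and its global minimum is unique and nondegenerate.

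Both $V$ and the ball are invariant under permutations of $t_1,t_2,t_3$ and of $t_4,t_5$. The unique minimum must therefore have $t_4=t_5=\xi$ and $t_1=t_2=t_3=(1-2\xi)/3$, with $0.07<\xi<0.33$. This is a central element. It acts on the fields with $\theta=\frac12(B-L)-2\xi Y$, as listed in Table~\ref{tab:phases}.

\begin{table}[h]
\centering
\begin{tabular}{ccccccc}
\toprule
Field & $Q$ & $u^c$ & $d^c$ & $L$ & $e^c$ & $H$\\
\midrule
Components & 6 & 3 & 3 & 2 & 1 & 2\\
$6Y$ & 1 & $-4$ & 2 & $-3$ & 6 & 3\\
$\theta$ & $\frac{1-2\xi}6$ & $\frac{8\xi-1}6$ & $-\frac{1+4\xi}6$ & $\frac{2\xi-1}2$ & $\frac{1-4\xi}2$ & $-\xi$\\
\bottomrule
\end{tabular}
\caption{Phases of the Standard Model fields at the dominant element with $\epsilon=1$.}
\label{tab:phases}
\end{table}

Inserting these phases,
\begin{equation}
V(\xi)=\Nf\Big[\frac{851}{432}+\frac4{27}\big(-58\xi+111\xi^2+164\xi^3-190\xi^4\big)\Big]+2\xi^2(2-\xi)^2 ,
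\end{equation}
and $V'(\xi)=0$ is the cubic equation
\begin{equation}
\Nf\,(1-5\xi)(29+34\xi-76\xi^2)=27\,\xi(1-\xi)(2-\xi).
\label{cubic}
\end{equation}
It has no solution in $[\frac15,0.33]$, where the left side is nonpositive and the right side is positive. On $[0,\frac15]$ the left side decreases to zero and the right side increases from zero, so there is exactly one solution. From now on $\xi$ denotes this root. Define
\begin{equation}
a_-=a-\frac{\pi^4}{12}V(\xi),\qquad b_-=b+\frac{\pi^2\Nf}{96}\big(13-64\xi+160\xi^2\big).
\end{equation}
The Hessian of $W$ has the same form as $K$, with each fermion weighted by $F_\psi=1-3\theta_\psi^2$ and the Higgs by $F_H=1-3\xi+\frac32\xi^2$. This gives
\begin{equation}
\begin{gathered}
\tilde k_3=12+\Nf(2F_Q+F_u+F_d),\qquad \tilde k_2=8+2F_H+\Nf(3F_Q+F_L),\\
\tilde k_1=36F_H+\Nf(6F_Q+48F_u+12F_d+18F_L+36F_e),
\end{gathered}
\end{equation}
and we set
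\begin{equation}
C_-=\frac{6^{11/2}\,e^{24\zeta'(-2)}}{\pi^3a_-^3\tilde k_3^4\tilde k_2^{3/2}\tilde k_1^{1/2}} .
\end{equation}

\begin{theorem}
\label{thm:odd}
For every $\Nf\ge1$, the SMEFT Hilbert series has the following expansion to all orders as $s\to0^+$:
\begin{equation}
\h(-e^{-s})\sim12\,C_-\,s^{25}\,e^{a_-/s^3+b_-/s}\big(1+\tilde p_1s+\tilde p_2s^2+\cdots\big).
\label{abel}
\end{equation}
With $\beta_-=(3a_-/\Delta)^{1/4}$, the alternating part of $N_\Delta$ has the expansion
\begin{equation}
S_-(\Delta)\sim\frac{12\,C_-\beta_-^{55/2}}{\sqrt{24\pi a_-}}\,e^{4a_-/\beta_-^3+b_-/\beta_-}\big(1+\tilde c_1\beta_-+\tilde c_2\beta_-^2+\cdots\big).
\label{Sminus}
\end{equation}
In particular $S_->0$ for large $\Delta$, and
\begin{equation}
\frac{S_-}{S_+}=A\,\exp\big(-\lambda\Delta^{3/4}+\mu\Delta^{1/4}\big)\big(1+O(\Delta^{-1/4})\big),
\label{ratio}
\end{equation}
where
\begin{equation}
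\lambda=\frac43\big[(3a)^{1/4}-(3a_-)^{1/4}\big],\qquad
\mu=\frac{b_-}{(3a_-)^{1/4}}-\frac b{(3a)^{1/4}},\qquad A=\frac{2C_-}C\Big(\frac{a_-}a\Big)^{51/8}.
\end{equation}
\end{theorem}

\begin{proof}
The minimum of $V$ has six preimages in $T$. Their inverses are the six maxima of $W$ with $\epsilon=3$. All twelve are central and nondegenerate, fix the field strengths, and have no eigenvalue $-1$ on the fermions. None fixes a Higgs component. The value $V(t^0)$ shows that $a_->3a/4$. The Proposition of Appendix~\ref{app} therefore applies and gives Eq.~(\ref{abel}).

For Eq.~(\ref{Sminus}), move the contour in Eq.~(\ref{split}) to $\re s=\beta_-$. Put $x=\beta_-/\beta$, so that $0.93<x<1$. By part (i) of the Proposition, the connecting segments at $\tau=\pm\pi/2$ contribute at most a constant times
\begin{equation}
\exp\Big(\Delta\beta+\frac a{10\beta_-^3}\Big)\le e^{3.13\,a/\beta^3}.
\end{equation}
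This is negligible, since $4a_-/\beta_-^3=4xa/\beta^3>3.72\,a/\beta^3$. The integral along the new contour is evaluated in Appendix~\ref{app:coeff}. Dividing by Eq.~(\ref{smeft}) gives Eq.~(\ref{ratio}).
\end{proof}

Eq.~(\ref{abel}) compares the even and odd counts directly, without reference to the splitting in Eq.~(\ref{split}). Values of the constants are shown in Table~\ref{tab:values}. As $\Nf\to\infty$, $\xi$ tends to the $SU(5)$ symmetric value $\frac15$.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\toprule
$\Nf$ & $\xi$ & $a_-/a$ & $\lambda$ & $\mu$ & $A$\\
\midrule
1 & 0.159 & 0.912 & 0.131 & $-0.078$ & 2.31\\
3 & 0.185 & 0.880 & 0.215 & $0.045$ & 2.19\\
\bottomrule
\end{tabular}
\caption{The constants of Theorem~\ref{thm:odd} for one and three generations.}
\label{tab:values}
\end{table}

\subsection{Baryon and lepton number}

To count operators with given $B$ and $L$, enlarge $G$ by two $U(1)$ factors with charges $3B$ and $L$. For each $\epsilon$ there are 18 central elements of the gauge group that fix the Higgs. Fixing $Q$ and $L$ determines the two new phases. The other fermions are then fixed too, because the Yukawa couplings are invariant under the whole group. Hence $|\Gamma|=72$.

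Setting $\xi=0$ in Table~\ref{tab:phases} shows that the generator of $\Z_4$ acts as $e^{i\pi(B-L)/2}$ up to a gauge transformation. The resulting element of $\Gamma$ has order 12 modulo $\Z_6$, so it generates $\Gamma/\Z_6$. Thus $\kappa_\Delta\ne0$ exactly when $B-L\equiv2\Delta\pmod4$, which is the selection rule of \cite{dGHK,Kobach}.

In the basis $(Y,B,L)$, the abelian part of $K$ is $\frac{\pi^2}6M$, with
\begin{equation}
M=\begin{pmatrix}1+\frac{10}3\Nf&\frac23\Nf&-2\Nf\\[2pt]\frac23\Nf&\frac43\Nf&0\\[2pt]-2\Nf&0&3\Nf\end{pmatrix},\qquad
\frac{\det M}{M_{YY}}=4\Nf^2\,\frac{5\Nf+3}{10\Nf+3}.
\end{equation}
The two extra Gaussian integrals multiply $I(K)$ by $[2\pi^3(\det M/M_{YY})^{1/2}]^{-1}$, and $\nu$ increases by 3. For fixed $(B,L)$ obeying the selection rule, Theorem~\ref{thm:main} gives
\begin{equation}
\frac{N_\Delta(B,L)}{N_\Delta}=\frac{3\beta^3}{\pi^3\Nf}\sqrt{\frac{10\Nf+3}{5\Nf+3}}\;\big(1+O(\beta)\big).
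\end{equation}
For three generations, the fraction of even-dimensional operators that conserve both $B$ and $L$ is therefore asymptotic to about $5.9\,\Delta^{-3/4}$.

\section{Asymptotics for BSM}
\label{sec:bsm}

Theorem~\ref{thm:main} handles large representations as easily as small ones. For example, add to the SMEFT the scalar quadruplet of hypercharge $-\frac12$ considered in \cite{RTH,LM}. Then $\Gamma$, $b$, $\nu$ and $k_3$ are unchanged, while
\begin{equation}
n_0\to12,\qquad a\to a+\frac{8\pi^4}{45},\qquad k_2\to k_2+20,\qquad k_1\to k_1+72 .
\end{equation}

The zigzag requires a global minimization for each model, but the argument of Section~\ref{sec:odd} covers the most common extensions. Take $1\le n_H\le\Nf$ Higgs doublets and $n_\nu\le\Nf$ sterile neutrinos. The Higgs terms in $V$ are multiplied by $n_H$, and the neutrinos add the constant $\frac7{16}n_\nu$. The bound $V_F\le1.3177$ still holds, and so does everything deduced from it. The right side of Eq.~(\ref{cubic}) is multiplied by $n_H$, and
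\begin{equation}
\begin{aligned}
a&=\frac{\pi^4}{12}\Big(\frac{32}5+\frac{16}{15}n_H+7\Nf+\frac7{15}n_\nu\Big),\\
a_-&=a-\frac{\pi^4}{12}\Big(\Nf V_F(\xi)+2n_H\xi^2(2-\xi)^2+\frac7{16}n_\nu\Big).
\end{aligned}
\end{equation}
Evaluating $V$ at $t^0$ again gives $a_->3a/4$. Even dimensions are therefore in excess in all these models, with $\lambda$ given by the same formula. For three generations, one doublet and three sterile neutrinos, $\lambda\approx0.292$.

\section{Thoughts on low dimensions}
\label{sec:low}

Our results are asymptotic. We have not made the constants in the remainders explicit, and we do not claim that the expansions converge. At $\Delta=20$ the parameter $\beta$ is still above 2, and the first correction in Eq.~(\ref{smeft}) falls below ten percent only near $\Delta=10^7$. The good low-dimensional agreement of the leading term observed in \cite{MP} should therefore not be read as rapid convergence.

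The ratio in Eq.~(\ref{ratio}) can still be compared with the published counts \cite{MRW}. For even $\Delta$, let $r_\Delta=N_\Delta/\sqrt{N_{\Delta-1}N_{\Delta+1}}$. If the variation of $S_-/S_+$ and the curvature of $\log S_+$ are neglected, then $S_-/S_+\approx(r_\Delta-1)/(r_\Delta+1)$. Table~\ref{tab:compare} shows that the leading term is about 20 to 30 percent too large, and that it follows the dependence on both $\Delta$ and $\Nf$. This comparison is only an illustration and is not used in any proof.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\toprule
$(\Nf,\Delta)$ & $(1,14)$ & $(1,18)$ & $(3,14)$ & $(3,18)$\\
\midrule
$(r_\Delta-1)/(r_\Delta+1)$ from \cite{MRW} & 0.59 & 0.49 & 0.42 & 0.31\\
Leading term of Eq.~(\ref{ratio}) & 0.77 & 0.62 & 0.50 & 0.37\\
\bottomrule
\end{tabular}
\caption{The relative size of the zigzag at low dimension.}
\label{tab:compare}
\end{table}

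\section{Conclusion}
\label{sec:concl}

The complete Hilbert series of the SMEFT has a natural boundary, but its coefficients can be described precisely. For any theory of scalars, fermions and field strengths with a compact connected symmetry group, they have an expansion to all orders in $\Delta^{-1/4}$ whose inputs are field multiplicities, traces of generators and one finite group. In the SMEFT, the excess at even dimension comes from a second singularity at $q=-1$. Its strength is fixed by a rotation combining $B-L$ and hypercharge, with an angle that solves a cubic equation.

Explicit error constants would be a useful next step, since they would locate the dimension at which the zigzag ends. Extensions to gravity and to disconnected groups, such as those containing $CP$, also remain to be worked out.

\appendix
\section{Mathematical background}
\label{app}

Throughout this appendix $s=\beta+i\tau$, with $|\tau|\le\pi/2$ and $\beta\to0^+$. The symbol $c$ denotes a positive constant that may change from line to line. All constants may depend on the fields and on $R$. Both theorems rest on the following statement.

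\begin{proposition}
Fix $\eta=\pm1$, and let $a_\eta$ be the maximum of $W(g,\epsilon)$ over $g\in T$ and $(-1)^\epsilon=\eta$.

{\rm(i)} Uniformly in $\tau$, $\beta^3\log|\h_R(\eta e^{-s})|\le\max(a_\eta,2a/7)+o(1)$. For $|\tau|=\pi/2$ and small $\beta$, the left side is at most $a/10$.

{\rm(ii)} Suppose that $a_\eta>2a/7$ and that the maximum is attained at finitely many points $\gamma=(g,\epsilon)$. Suppose that each $\gamma$ is central, fixes the field strengths, has no eigenvalue $-1$ on the fermions, and satisfies $W(\gamma e^{iX})=a_\eta-K_\gamma(X)+o(|X|^2)$ with $K_\gamma$ positive definite. Suppose also that
\begin{equation}
b_\eta=-\frac{\pi^2}3n_1-\frac{\pi^2}{24}\sum_{R_{1/2}}(1-3\theta^2),\qquad|\theta|<1,
\end{equation}
is the same for all $\gamma$, and put $\mathcal M=\exp(a_\eta/\beta^3+b_\eta/\beta)$. Then $\h_R(\eta e^{-s})=O(\mathcal Me^{-c/\sqrt\beta})$ for $|\tau|\ge\beta^{9/4}$. For $|\tau|\le\beta^{9/4}$ and every $J$,
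\begin{equation}
\h_R(\eta e^{-s})=s^\nu e^{a_\eta/s^3+b_\eta/s}\sum_\gamma\overline{\chi_R(g)}\,C_\gamma\Big(1+\sum_{j=1}^{J-1}p_{\gamma,j}s^j\Big)+O(\beta^{\nu+J}\mathcal M).
\label{local}
\end{equation}
Here $C_\gamma$ is the constant $C$ of Eq.~(\ref{consts}), with $a$ replaced by $a_\eta$, $K$ by $K_\gamma$, and $n_0$ by the number $n_0'$ of real scalars fixed by $\gamma$.
\end{proposition}

\subsection{Bounds on the plethystic exponential}
\label{app:bounds}

The shift $\omega\to\omega+(\pi,\pi)$ changes $\epsilon$ by 2, and the shift in Section~\ref{sec:basics} changes it by 1. Both preserve $q^2\D$ and the measure. Hence
\begin{equation}
\h_R(\eta e^{-s})=\sum_{(-1)^\epsilon=\eta}\ \int_{|\omega_1|\le\pi/2}\dd\mu_{\rm Lor}\int\dd\mu_G\;\overline{\chi_R(g)}\;e^{-2s}\D\;Z\big(s,\omega,(g,\epsilon)\big).
\label{folded}
\end{equation}
All factors except $Z$ are bounded. Let $u=|(\tau,\omega_1,\omega_2)|$ and $n_{\rm tot}=n_0+2n_1+2n_{1/2}$. By Eq.~(\ref{W}), $2\zeta(4)n_{\rm tot}\le\frac87a$.

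First take $u\ge\Lambda\beta$, where $\Lambda$ is large and fixed. We have $q^2\D=\prod(1-e^{-\beta-i\phi})$, with the product over the four phases $\phi=\tau\pm\omega_1\pm\omega_2$. In the domain of Eq.~(\ref{folded}), these all vanish modulo $2\pi$ only at the origin. So one of them is at distance at least $cu$ from $2\pi\Z$. Since $\phi_{++}+\phi_{--}=\phi_{+-}+\phi_{-+}$, a second one is at least a third as far. Thus $|\D|\ge c\beta^2u^2$.

The numerators in Eq.~(\ref{chars}) are $O(\beta+u)$, so the $r=1$ term of Eq.~(\ref{PE}) is $O(1+\Lambda^{-1}\beta^{-3})$. For $r\ge2$ we use $|z(rs,r\omega)|\le z(r\beta,0)$. As $\ell\to0$, the bounded function $\ell^3z(\ell,0)$ tends to 2 for $z_0,z_L,z_R$ and to 4 for $z_1$. Dominated convergence then gives
\begin{equation}
\beta^3\log|Z|\le2n_{\rm tot}\big(\zeta(4)-1\big)+O(\Lambda^{-1})+o(1)<\frac a{10},
\label{far}
\end{equation}
for large $\Lambda$ and small $\beta$, because $\frac87(1-1/\zeta(4))<0.087$.

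Now take $u\le\Lambda\beta$, and write $(\tau,\omega)=\beta(\hat\tau,\hat\omega)$ and $\sigma=1+i\hat\tau$. By Eq.~(\ref{chars}), as $\ell\to0$ the function $\ell^3z(\ell\sigma,\ell\hat\omega)$ converges uniformly, with all its derivatives, to $2\Phi$ (or $4\Phi$ for $z_1$), where
\begin{equation}
\Phi=\frac{\sigma}{\prod_\pm\big(\sigma^2+(\hat\omega_1\pm\hat\omega_2)^2\big)}
=\frac14\int_{[-1,1]^2}\frac{\dd y_1\dd y_2}{(\sigma+iy_1\hat\omega_1+iy_2\hat\omega_2)^3}.
\end{equation}
Its $k$th derivatives in $(\hat\tau,\hat\omega)$ are bounded uniformly in $\ell>0$, since they are at most a constant times $\ell^3\sum_EE^2(\ell E)^ke^{-\ell E}$. Apply this with $\ell=r\beta$. The $r$th term of $\beta^3\log Z$ is $O(r^{-4})$, and two derivatives along $T$ cost at most $r^2$. Consequently
\begin{equation}
\beta^3\log|Z|\longrightarrow W\re\Phi
\label{limit}
\end{equation}
uniformly on this region, together with all first and second derivatives.

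For real $y$, $\re(1+iy)^{-3}=(1-3y^2)/(1+y^2)^3$ lies in $[-\frac14,1]$ and equals 1 only at $y=0$. Hence $-\frac14\le\re\Phi\le1$. The value 1 occurs only at the origin, where $\re\Phi=1-6\hat\tau^2-2|\hat\omega|^2+\cdots$. Also $|W|\le2\zeta(4)n_{\rm tot}\le\frac87a$. So the limit in Eq.~(\ref{limit}) is at most $2a/7$ wherever $\re\Phi<0$, and at most $\max(a_\eta,0)$ elsewhere. Together with Eq.~(\ref{far}), this proves part (i).

Under the hypotheses of (ii), the limit attains $a_\eta$ only at $\hat\tau=\hat\omega=0$ and the points $\gamma$, with a negative definite Hessian. Outside fixed small neighborhoods of these points, $\beta^3\log|Z|\le a_\eta-c$. Inside them, the Hessian of $\beta^3\log|Z|$ is uniformly negative definite for small $\beta$.

At each center the gradient in $\hat\omega$ vanishes, because $Z$ is even in each $\omega_i$. The gradient in $\hat\tau$ vanishes because $\log Z(s,0,\gamma)$ is real for real $s$. The gradient in $X$ is $O(\beta^2)$, as shown in Appendix~\ref{app:taylor}. With $\varrho=|(\hat\tau,\hat\omega,X)|$, Taylor's theorem gives
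\begin{equation}
\log|Z|\le\log Z(\beta,0,\gamma)+O(\varrho/\beta)-c\varrho^2/\beta^3 .
\end{equation}
By Eq.~(\ref{zeroth}) below, $Z(\beta,0,\gamma)=O(\beta^{-n_1}\mathcal M)$. Therefore $Z=O(\mathcal Me^{-c/\sqrt\beta})$ outside the windows
\begin{equation}
|\tau|\le\beta^{9/4},\qquad|\omega|\le\beta^{9/4},\qquad|X|\le\beta^{5/4}.
\label{window}
\end{equation}
This proves the first claim of part (ii).

\subsection{Taylor coefficients}
\label{app:taylor}

The function $\log Z(s,\omega,\gamma e^{iX})$ is holomorphic for complex $|X|,|\omega|\le c\beta$. It is $O(\beta^{-3})$ there, because each spurion of dimension $E$ enters with modulus at most $e^{-\beta E/2}$. By Cauchy's estimate, the Taylor terms of degree at least $m_0$ sum to $O(\beta^{m_0/4-3})$ in the window (\ref{window}). So only finitely many coefficients are needed for any given accuracy.

Consider a weight $\rho$ on which $\gamma$ has phase $e^{i\pi\theta}$. Let $g_l(s)=\sum_EP_l(E)e^{-sE}$ be the coefficient of $\omega_1^{l_1}\omega_2^{l_2}$ in the corresponding $z$, and put $|l|=l_1+l_2$. Only even $l_1,l_2$ occur, and $P_l$ is a polynomial of degree at most $|l|+2$. Hence $g_l(s)=\sum_{j\ge-3-|l|}g_{l,j}s^j$ near zero. With $m=k+|l|$, a bosonic weight contributes to $\log Z$ the monomial $(i\rho(X))^k\omega^l/k!$ times
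\begin{equation}
\sum_{r\ge1}r^{m-1}e^{i\pi r\theta}g_l(rs)=\int_{\re v\gg0}\frac{\dd v}{2\pi i}\,\Gamma(v)D_l(v)\Li_{v+1-m}(e^{i\pi\theta})\,s^{-v},
\label{mellin}
\end{equation}
where $\Gamma(v)$ is the gamma function and $D_l(v)=\sum_EP_l(E)E^{-v}$. For fermions, $\Li(e^{i\pi\theta})$ is replaced by $-\Li(-e^{i\pi\theta})$.

This is the standard Mellin representation of a harmonic sum \cite{FGD}. The functions $D_l$ and $\Li$ are combinations of Hurwitz and periodic zeta functions, and they grow polynomially in vertical strips. The gamma function decays exponentially. For $|\arg s|\le\pi/4$ we may thus move the contour arbitrarily far to the left, with a remainder of arbitrarily high order in $s$.

The product $\Gamma(v)D_l(v)$ has simple poles at $v=-j$, with residues $g_{l,j}$. The polylogarithm is entire in $v$, except for a simple pole at $v=m$ when its argument is 1. By hypothesis this happens only for bosons with $\theta=0$. Their weights come in pairs $\pm\rho$, so only even $m$ survive. Since $z_0$ and $z_1-1$ are odd in $s$, we have $g_{l,-m}=0$ for even $m>0$. The poles never collide for $m>0$, and no logarithms arise. For $m>0$, Eq.~(\ref{mellin}) has the expansion
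\begin{equation}
\sum_jg_{l,j}\Li_{1-m-j}(e^{i\pi\theta})\,s^j\;+\;\big[\Gamma(m)D_l(m)\,s^{-m}\big],
\label{vertex}
\end{equation}
where the bracket is present only for bosons with $\theta=0$.

At $\omega=0$, the required Laurent series are
\begin{equation}
z_0=\frac2{s^3}-\frac s{120}+\cdots,\quad
z_{L,R}=\frac2{s^3}-\frac1{4s}+\frac{17s}{960}+\cdots,\quad
z_1=\frac4{s^3}-\frac2s+1-\frac{11s}{60}+\cdots .
\label{laurent}
\end{equation}
The Dirichlet series $D_0(v)$ is $\zeta(v-2)$ for a scalar and $2\zeta(v-2)-2\zeta(v)$ for a field strength. For $m=0$, a boson with $\theta=0$ gives a double pole at $v=0$, with residue $D_0'(0)-D_0(0)\log s$. Collecting residues,
\begin{equation}
\begin{aligned}
\log Z(s,0,\gamma)={}&\frac{a_\eta}{s^3}+\frac{b_\eta}s+n_1\log\frac{2\pi}s+(n_0'+2n_1)\zeta'(-2)\\
&+\Big(\frac{n_0}{240}+\frac{17n_{1/2}}{960}+\frac{11n_1}{120}\Big)s+\cdots,
\end{aligned}
\label{zeroth}
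\end{equation}
followed by higher integer powers of $s$.

For $m=1$, the coefficient of $s^{-3}$ is the gradient of $W$ at $\gamma$, which vanishes. Eq.~(\ref{laurent}) has no $s^{-2}$ terms. The term linear in $X$ is therefore $O(|X|/s)$, as used above. For $m=2$, the most singular terms are $-K_\gamma(X)/s^3$ and $-2a_\eta|\omega|^2/s^5$, by Eq.~(\ref{limit}).

\subsection{Group integration}
\label{app:group}

Assign order 1 to $s$, order $\frac32$ to $X$ and order $\frac52$ to $\omega$. We have shown that
\begin{equation}
\log Z(s,\omega,\gamma e^{iX})=\log Z(s,0,\gamma)-\frac{K_\gamma(X)}{s^3}-\frac{2a_\eta|\omega|^2}{s^5}+U .
\end{equation}
Every monomial in $U$ of degree $m$ in $(X,\omega)$ has order at least $m/2$, and its order differs from $m/2$ by an integer. For $m=1,2$ this follows from the last paragraph. For $m\ge3$, Eq.~(\ref{vertex}) shows that the order is at least $\frac32m-\max(3,k)\ge m/2$.

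In the window (\ref{window}), a monomial of order $w$ is thus $O(\beta^{w-m/4})=O(\beta^{w/2})$. We can therefore expand $e^U$ with a remainder of arbitrarily high order in $\beta$. The same applies to $e^{-2s}\D=s^4(1-2s+\cdots)$, to $\chi_R$, and to the Haar densities. Because $\gamma$ is central, the gauge density near it is proportional to $\prod_{\alpha>0}4\sin^2(\alpha(X)/2)$, which is even in $X$.

What remains is a finite sum of Gaussian moments. Since $\arg s\to0$, extending the integrals to all real $X$ and $\omega$ costs $O(\mathcal Me^{-c/\sqrt\beta})$. Terms of half-integer order are odd under $(X,\omega)\to-(X,\omega)$ and integrate to zero. A term of integer order $j$ gives a constant times $s^j$, relative to the leading integrals
\begin{equation}
\prod_{i=1,2}\int\frac{\omega_i^2\,\dd\omega_i}\pi\,e^{-2a_\eta\omega_i^2/s^5}=\frac{s^{15}}{32\pi a_\eta^3}
\qquad\text{and}\qquad I(K_\gamma)\,s^{\frac32\dim G}.
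\end{equation}
Multiplying by $s^4$ and by the exponential of Eq.~(\ref{zeroth}) gives Eq.~(\ref{local}). This completes the proof of the Proposition.

When $\gamma\in\Gamma$, the coefficients $p_{\gamma,j}=p_j$ do not depend on $\gamma$. The terms linear in $X$ cancel between conjugate fields, as do the terms $\omega_i^2/s^4$ of $z_L$ and $z_R$. The only monomials of order 1 in $U$ come from the bracket in Eq.~(\ref{vertex}) with $k=2$ and $l=0$. There $D_0(2)=-\frac12$ for a scalar and $D_0(2)=-1-\frac{\pi^2}3$ for a field strength, so these monomials sum to $K_1(X)/s^2$. The weight $\prod\alpha(X)^2$ turns the Gaussian average into one over the whole Lie algebra. Hence
\begin{equation}
p_1=\frac{n_0}{240}+\frac{17n_{1/2}}{960}+\frac{11n_1}{120}-2+\frac12\tr\big(K^{-1}K_1\big).
\end{equation}

In this case all $p_j$ lie in $\mathbb Q[\pi^2,\pi^{-2}]$. To see this, note that $z_L+z_R$ is odd in $s$, that $z_L-z_R$ is even, and that the bosonic polynomials $P_l(E)$ are even with integer $E$. So Eq.~(\ref{vertex}) involves zeta values only at even or nonpositive integers. The Gaussian moments are rational multiples of powers of $\pi^{-2}$, since $K/\pi^2$ and $a/\pi^4$ are rational.

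\subsection{Extracting the coefficients}
\label{app:coeff}

Assume the hypotheses of part (ii), and integrate $\h_R(\eta e^{-s})e^{\Delta s}$ over $|\tau|\le\pi/2$ with $\beta=(3a_\eta/\Delta)^{1/4}$. Only $|\tau|\le\beta^{9/4}$ contributes at any power of $\beta$. The remainder in Eq.~(\ref{local}) is harmless because $J$ is arbitrary. The exponent is
\begin{equation}
\Delta s+\frac{a_\eta}{s^3}+\frac{b_\eta}s=\frac{4a_\eta}{\beta^3}+\frac{b_\eta}\beta-\frac{6a_\eta\tau^2}{\beta^5}-\frac{ib_\eta\tau}{\beta^2}+O\Big(\frac{\tau^2}{\beta^3}+\frac{|\tau|^3}{\beta^6}\Big).
\end{equation}
Give $\tau$ order $\frac52$. Apart from the Gaussian, each term of degree $m\ge1$ in $\tau$ has order at least $m/2$, differing from $m/2$ by an integer. The argument of Appendix~\ref{app:group} then gives a series in integer powers of $\beta$, multiplying
\begin{equation}
\int\frac{\dd\tau}{2\pi}\,e^{-6a_\eta\tau^2/\beta^5}=\frac{\beta^{5/2}}{\sqrt{24\pi a_\eta}} .
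\end{equation}
For the SMEFT with $\eta=-1$, this is Eq.~(\ref{Sminus}).

Finally, we prove Theorem~\ref{thm:main}. The map $(g,\epsilon)\mapsto(-1)^{\epsilon\Delta}\chi_R(g)/\dim R$ is a one-dimensional character of $\Gamma$. If it is nontrivial, then $\kappa_\Delta=0$, and no operator exists because $\Gamma$ acts trivially on every product of fields. Otherwise $\kappa_\Delta=|\Gamma|\dim R$.

Split the Cauchy integral as in Eq.~(\ref{split}). For $\eta=1$, part (ii) applies with $a_\eta=a$, and the maxima are the elements of $\Gamma$ with even $\epsilon$. If $\Gamma$ has elements with odd $\epsilon$, part (ii) applies in the same way to $\eta=-1$. If not, then $a_{-1}<a$, and by part (i) the left half circle is exponentially smaller than the right. In both cases the sum over maxima gives $\kappa_\Delta$, which proves Eq.~(\ref{main}).

At relative order $\beta$, the $\tau$ integral adds only the average of $\frac12(-ib\tau/\beta^2)^2$, which is $-b^2\beta/(24a)$. Thus $c_1=p_1-b^2/(24a)$, as stated in Eq.~(\ref{c1}). The higher moments preserve the ring $\mathbb Q[\pi^2,\pi^{-2}]$. \qed

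\end{document}
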